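# POSITIVE SUPERDIVISORS AND FINITE SUBSCHEMES OF A SUPERCURVE OF ARBITRARY ODD DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The positive superdivisors of degree $g$ on a family of smooth supercurves of dimension $(1,n)$ are represented by a smooth superscheme of relative dimension $(2^{n-1}g,2^{n-1}g)$. Addition of divisors identifies it with a supersymmetric product exactly when $n=1$ or $g=1$. For split supercurves, a necessary and sufficient condition for it to be projected is given in every genus, degree and odd dimension. All the smooth Hilbert superschemes of points of a supercurve are determined, and so are all the projected ones when $n=1$.

## 1. Introduction

On a smooth algebraic curve $X$, unordered $g$-tuples of points, positive divisors of degree $g$ and subschemes of length $g$ are the same objects. Their parameter space $S^gX$ is the source of the Abel map, and for a compact Riemann surface it is also the moduli space of vortices. On a supercurve the three notions are different.

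Domínguez Pérez, Hernández Ruipérez and Sancho de Salas [5] treated a smooth proper supercurve $\mathcal X$ of dimension $(1,1)$ over a field. They proved that its positive superdivisors of degree $g$ are represented by the supersymmetric product $S^g\mathcal X^c$, a smooth split superscheme of dimension $(g,g)$. Here $\mathcal X^c$ is the conjugate, or dual, supercurve (see also [4], [2]). Falqui, Reina and Zampa [7] extended this theorem to supercurves over a Grassmann algebra.

Still in dimension $(1,1)$, Jang [9] proved that the Hilbert superscheme $\mathcal H^{p|q}$ of subschemes of length $(p,q)$ is smooth, and decided when $\mathcal H^{2|1}$ is split in genus zero. The same paper reports that some singular cases occur in dimension $(1,2)$. For arbitrary odd dimension, Bruzzo, Hernández Ruipérez and Polishchuk [3] constructed the Hilbert and Picard superschemes of superprojective families, and Rothstein and Rabin [10] proved Abel's theorem. Our subject is the structure of the parameter spaces when the odd dimension $n$ is arbitrary.

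The contents are as follows.

Part 2 proves the representability theorem for every $n$, over any locally noetherian base on which $2$ is invertible. The superscheme $\mathcal D^g$ of positive superdivisors is smooth of relative dimension $(2^{n-1}g,2^{n-1}g)$. Addition of divisors identifies it with $S^g\mathcal D^1$ if and only if $n=1$ or $g=1$. For superprojective families, its existence is already covered by [3].

Part 3 contains the main result, Theorem 3. Let $\mathcal X=(X,\bigwedge N)$ be a proper split supercurve in characteristic zero. If $X$ has positive genus and $g\ge2$, then $\mathcal D^g$ is projected if and only if it is split, and this happens if and only if
$$H^0(X,\textstyle\bigwedge^jN)=H^1(X,\bigwedge^jN)=0\quad\text{for every odd }j<n.$$
For $n=1$ the condition is empty, which accounts for the splitting in [5]. Exact criteria are also obtained for $g=1$ and for genus zero. In particular, in genus at least $2$ and for $n\ge4$, no $\mathcal D^g$ is projected.

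Part 4 passes from divisors to all finite subschemes. A non-empty $\mathcal H^{p|q}$ is smooth if and only if $n=1$, or $q\le1$, or $(p,q)=(1,2)$, or $n=2$ and $q\ge2p-1$. For $n=1$ we decide whether $\mathcal H^{p|q}$ is projected, for all $p,q$ and in every genus.

Two questions are left open. For a non-split supercurve we give a sufficient condition for $\mathcal D^g$ to split, but a complete answer only when $n=2$ and $g=1$. In genus zero, with $g\ge2$ and odd $n\ge3$, we decide whether $\mathcal D^g$ is projected but not whether it is split.

## 2. The representability theorem

### 1. Definitions

Superschemes are locally noetherian, and $2$ is invertible on them. We refer to [3] for the foundations. The ideal generated by the odd functions is denoted by $\mathcal J$. It defines the *bosonic reduction*, which represents the restriction of the functor of points to ordinary schemes.

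A superscheme is *projected* if it has a retraction onto its bosonic reduction. It is *split* if its structure sheaf is the exterior algebra of a vector bundle on that reduction. Throughout, $n,g,p\ge1$.

**Definition 1.** A *supercurve of dimension $(1,n)$* over $\mathcal S$ is a separated morphism of finite type $\mathcal X\to\mathcal S$, with non-empty fibres and locally étale over $\mathbb A^{1|n}_{\mathcal S}$, such that every finite subset of a fibre lies in an affine open subset.

The last condition holds whenever the bosonic reduction is quasi-projective locally on the base. In particular it holds over a field.

**Definition 2.** For $\mathcal T\to\mathcal S$, let $\mathcal H^{p|q}(\mathcal T)$ be the set of closed sub-superschemes $\mathcal Z\subset\mathcal X_{\mathcal T}$ that are finite and locally free of rank $(p,q)$ over $\mathcal T$. Such a $\mathcal Z$ is a *positive superdivisor of degree $g$* if it is locally defined by one even equation and cuts out a divisor of degree $g$ on the reduction of each geometric fibre. These superdivisors form a set $\mathcal D^g(\mathcal T)$.

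For proper supercurves over a field, this is the notion used in [5].

An even function $f$ that is a non-zero-divisor on the reduced fibres is also one on the fibres, as the filtration by powers of $\mathcal J$ shows. Hence $\mathcal O/(f)$ is flat over the base. The same filtration shows that a positive superdivisor of degree $g$ has rank $(r,r)$, where $r=2^{n-1}g$.

### 2. The superscheme of positive superdivisors

The usual matrix construction of the Hilbert scheme of points (compare [8]) carries over.

**Lemma 1.** *The functor $\mathcal H^{p|q}$ is represented by a superscheme locally of finite type over $\mathcal S$.*

*Proof.* The families contained in a given affine open subset of $\mathcal X$ form an open subfunctor, and by Definition 1 these subfunctors cover. So we may assume that $\mathcal S$ is affine and $\mathcal X=\operatorname{Spec}A$. Choose finitely many homogeneous generators of $A$.

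Let $m_1=1,m_2,\dots,m_{p+q}$ be monomials in the generators, $p$ of them even and $q$ odd. The quotients of $A$ having these monomials as a basis form an open subfunctor, and these subfunctors again cover.

Such a quotient amounts to a tuple of supercommuting matrices, one for each generator and of the same parity, satisfying the relations of $A$ and the equations $m_ie_1=e_i$, where $(e_i)$ is the standard basis. These are closed conditions in an affine superspace. ∎

**Theorem 1.** *The functor $\mathcal D^g$ is represented by an open sub-superscheme of $\mathcal H^{r|r}$, smooth over $\mathcal S$ of relative dimension $(2^{n-1}g,2^{n-1}g)$. Its relative tangent space at $\mathcal Z$ is $H^0(\mathcal O(\mathcal Z)/\mathcal O)$. For $\mathcal X=\mathbb A^{1|n}_{\mathcal S}$, it is the affine superspace of even polynomials*
$$z^g+c_1(\theta_1,\dots,\theta_n)z^{g-1}+\dots+c_g(\theta_1,\dots,\theta_n).$$

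*Proof.* By flatness, the ideal of the universal family over $\mathcal H^{r|r}$ commutes with base change. By Nakayama's lemma, the points of the family where this ideal is not generated by one even element form a closed set. Its image in $\mathcal H^{r|r}$ is closed, since the family is finite. The complement represents $\mathcal D^g$, because the rank determines the degree.

Over a local artinian base, a superdivisor is a finite disjoint union of local pieces, each given by one equation. Any even lifts of these equations to an artinian thickening define a flat family, by the observation after Definition 2. Hence $\mathcal D^g$ is smooth. Its tangent space is $\operatorname{Hom}(\mathcal O(-\mathcal Z),\mathcal O_{\mathcal Z})$, of dimension $(r,r)$.

On $\mathbb A^{1|n}$, the monomials $z^i\theta_I$ with $i<g$ generate $\mathcal O_{\mathcal Z}$ on each fibre. By the rank count they form a basis. Expressing $z^g$ in this basis gives a unique polynomial of the stated form vanishing on $\mathcal Z$. It defines a family of the same rank as $\mathcal Z$, so it defines $\mathcal Z$. ∎

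### 3. Supersymmetric products

Put $\mathcal X^c=\mathcal D^1$. Multiplication of equations defines an $S_g$-invariant morphism
$$\sigma\colon \mathcal X^c\times_{\mathcal S}\dots\times_{\mathcal S}\mathcal X^c\to\mathcal D^g.$$
As in [5], $S^g\mathcal X^c$ denotes the orbit space of the source, with its sheaf of invariant functions.

**Theorem 2.** *The morphism $\sigma$ induces an isomorphism $S^g\mathcal X^c\simeq\mathcal D^g$ if and only if $n=1$ or $g=1$.*

*Proof.* Suppose $n,g\ge2$, and take coordinates centred at a point of a geometric fibre. A superdivisor of degree one supported there has an equation $z+\nu$ with $\nu\in\mathcal J^2$. A product of $g$ such equations lies in $(z)+\mathcal J^4$. Thus the superdivisor $z^g+\theta_1\theta_2=0$ is not in the image of $\sigma$.

The case $g=1$ is trivial, so let $n=1$. We must show that $\sigma$ is finite and that $\mathcal O_{\mathcal D^g}=(\sigma_*\mathcal O)^{S_g}$. Both assertions are preserved by flat base change and can be checked on a flat covering.

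*a) The affine superline over a superring $R$.* We use Solomon's argument [11]. Up to sign, the coefficients of $\prod_j(z-z_j-\theta\rho_j)$ are $s_i+\theta\varsigma_i$. Here the $s_i$ are the elementary symmetric functions of the $z_j$, and $\varsigma_i=\sum_j\rho_j\,\partial s_i/\partial z_j$. The Jacobian of the $s_i$ is, up to sign, the Vandermonde determinant $\delta$.

An invariant that is homogeneous of degree $m$ in the $\rho_j$ can therefore be written uniquely as $\sum_{|I|=m}c_I\varsigma_I$, with invariant coefficients $c_I\in R[z_1,\dots,z_g,\delta^{-1}]$. Multiplying by the product of the $\varsigma_i$ with $i\notin I$ shows that $c_I\delta$ is a polynomial. It is alternating and $2$ is invertible, so it is divisible by $\delta$. Hence the invariants form the free algebra $R[s_i,\varsigma_i]$, over which $R[z_j,\rho_j]$ is finite.

*b) The general case.* Let $t\in\mathcal D^g$ be closed in its fibre. After shrinking $\mathcal S$ and making a finite flat extension, we may assume that the points of $\mathcal Z_t$ are rational. The Chinese remainder theorem gives a neighbourhood $\mathcal U$ of these points and an étale morphism $\varphi\colon\mathcal U\to\mathbb A^{1|1}_{\mathcal S}$ separating them.

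The superdivisors $\mathcal Z\subset\mathcal U$ on which $\varphi$ is a closed immersion form a neighbourhood $\mathcal V$ of $t$. For these, $\varphi$ identifies the formal neighbourhoods of $\mathcal Z$ and $\varphi(\mathcal Z)$. So $\mathcal Z\mapsto\varphi(\mathcal Z)$ is étale, and the decompositions of $\mathcal Z$ into superdivisors of degree one correspond to those of $\varphi(\mathcal Z)$. Over $\mathcal V$, the morphism $\sigma$ is thus an étale base change of the one in a). ∎

The hypothesis on $2$ is needed. In characteristic two and for $g=2$, the invariant $\rho_1\rho_2$ is not a polynomial in the $s_i$ and $\varsigma_i$.

## 3. The splitting theorem for positive superdivisors

In this Part the base is an algebraically closed field $k$ of characteristic zero. The reduced curve $X$ is proper and connected, of genus $\gamma$ and with canonical bundle $\kappa$. We put $N=\mathcal J/\mathcal J^2$. A sheaf is *acyclic* if all its cohomology vanishes, including $H^0$.

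For a vector bundle $V$ on $X$, let $E(V)$ and $E_2(V)$ be the vector bundles on $S^gX$ whose fibres at $D$ are the spaces of principal parts
$$H^0(V(D)/V)\qquad\text{and}\qquad H^0(V(2D)/V).$$

### 1. Two constructions

**Lemma 2.** *Let $\mathcal X=(X,\bigwedge N)$ be split. Then $\mathcal D^g$ is the relative spectrum over $S^gX$ of a graded algebra $\mathcal R=\bigoplus_j\mathcal R_j$, where $\mathcal R_j$ has parity $j$. Locally, $\mathcal R$ is freely generated by the bundles $G_j=E(\bigwedge^jN)^*$, placed in degrees $j=1,\dots,n$. Globally there are exact sequences*
$$0\to\mathcal R'_j\to\mathcal R_j\to G_j\to0,\tag{1}$$
*where $\mathcal R'_j$ is spanned by products of elements of lower degree.*

*If (1) splits for all even $j$, then $\mathcal D^g$ is projected. If it splits for all $j$, then $\mathcal D^g$ is split.*

*Proof.* A superdivisor over $\mathcal T$ meets $X\times\mathcal T$ in a relative divisor $D$, which is a $\mathcal T$-point of $S^gX$ ([5], Theorem 2). If $f$ is a local equation of $D$, the superdivisor has an equation
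$$f\,(1+u_1+\dots+u_n),$$
where $u_j$ is an even section of $(\bigwedge^jN\otimes\mathcal O_{\mathcal T})(D)$. The second factor is determined up to multiplication by a similar expression without poles.

Suppose that $\mathcal T$ is affine and that $D$ lies in an affine open $U\subset X$. Since $H^1$ vanishes on $U\times\mathcal T$, the $u_j$ can be chosen, one after another, on all of $U\times\mathcal T$.

Over $S^gU$, choose linear right inverses to the maps sending a section of $\bigwedge^jN(D)$ on $U$ to its principal part. Normalizing $u_1,u_2,\dots$ in turn gives a unique representative with every $u_j$ in the image of the chosen inverse. The principal parts of these $u_j$ are free coordinates.

The construction commutes with rescaling $N$, and this defines the grading. A change of choices alters the $j$-th coordinate by a polynomial of weight $j$ in the preceding ones, which gives (1).

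Splittings for even $j$ give a subalgebra $\operatorname{Sym}(\bigoplus_{j\text{ even}}G_j)$ that maps isomorphically onto the bosonic reduction of $\mathcal R$. Splittings for odd $j$ then make $\mathcal R$ an exterior algebra over it. ∎

The second construction does not require $\mathcal X$ to be split.

**Lemma 3.** *Let $F$ be the odd part of $\mathcal O_{\mathcal X}$, and let $F'=F\cap\mathcal J^n$. If $F/F'$ is acyclic, then $\mathcal D^g$ is split for every $g$.*

*Proof.* Let $M$ be the bosonic reduction of $\mathcal D^g$. Let $\mathcal Z$ be the universal superdivisor over $M$, with local equations $f$, and let $\pi$ be the projection to $M$. By Theorem 1 and the hypothesis, the odd tangent bundle along $M$ is
$$W=\pi_*(F(\mathcal Z)/F)\simeq\pi_*(F(\mathcal Z)/F').$$
This gives a tautological section of $(F(\mathcal Z)/F')\otimes W^*$. Lift it locally to sections $s$ of $F(\mathcal Z)\otimes W^*$.

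Two lifts differ by a section $t$ of $F'\otimes W^*$, and $(1+s)(1+t)=1+s+t$ because $FF'=0$. The equations $f(1+s)$ therefore define a superdivisor over $(M,\bigwedge W^*)$. Its classifying morphism to $\mathcal D^g$ is the identity on $M$ and on $W$. Both superschemes are smooth, so it is an isomorphism. ∎

### 2. Liftings of a pairing

The product of two principal parts along $D$ is defined only modulo sections with poles bounded by $D$. A projection of $\mathcal D^g$ removes this ambiguity.

**Definition 3.** Let $\mu\colon V_1\otimes V_2\to P$ be a homomorphism of vector bundles on $X$. A *lifting of $\mu$ in degree $g$* is a homomorphism $\Phi\colon E(V_1)\otimes E(V_2)\to E_2(P)$ on $S^gX$ such that $\Phi(u,v)\equiv\mu(u,v)$ modulo $P(D)$.

The next lemma is a concrete form of the classical first obstruction to projectedness. See [6] for this obstruction and its description by families with two odd parameters.

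**Lemma 4.** *Let $\mathcal X$ be split. If $\mathcal D^g$ is projected, the product $\bigwedge^iN\otimes\bigwedge^jN\to\bigwedge^{i+j}N$ has a lifting in degree $g$ for all odd $i,j$. Conversely, a lifting of $N\otimes N\to\bigwedge^2N$ splits the sequence (1) for $j=2$.*

*Proof.* Let $D$ be a point of $S^gX$ with values in an ordinary scheme $T$, and regard it as a superdivisor by pull-back to $\mathcal X$. Let $u,v$ be sections over $T$ of $E(\bigwedge^iN)$ and $E(\bigwedge^jN)$. Adjoin odd parameters $\varepsilon_1,\varepsilon_2$ and consider the equations
$$f\,(1+\varepsilon_1u)(1+\varepsilon_2v)(1+\varepsilon_1\varepsilon_2w),\qquad w\in E_2(\textstyle\bigwedge^{\rm even}N).$$
Up to units, they do not depend on the local representatives of $u,v,w$. They are regular exactly when $w-uv$ has poles bounded by $D$. The admissible $w$ thus form a torsor under the even tangent vectors at $D$.

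A retraction is the identity on even tangent vectors. So there is exactly one $w$ for which it sends this family to the constant family $D$. Let $\Phi(u,v)$ be the component of degree $i+j$ of that $w$.

The construction is functorial in $T$, so $\Phi$ is a morphism between total spaces of bundles. Rescaling $\varepsilon_1$ and $\varepsilon_2$ shows that it is homogeneous of degree one in each variable. Hence it is bilinear.

For the converse, use the notation of Lemma 2. The class of $u_2-\frac12u_1^2$ in $E_2(\bigwedge^2N)$ does not depend on the equation. Extend $\Phi$ to odd scalars by the sign rule. Then $u_2-\frac12u_1^2+\frac12\Phi(u_1,u_1)$ lies in $E(\bigwedge^2N)$, has weight two, and equals $u_2$ when $u_1=0$. This is the required splitting. ∎

**Lemma 5.** *A split surjection $\mu\colon V_1\otimes V_2\to P$ has a lifting in degree one if and only if $\kappa^{-1}\otimes P$ admits a connection.*

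*Proof.* For $g=1$ we have $E(V)=\kappa^{-1}\otimes V$. Since $\mu$ is a split surjection, a lifting exists exactly when
$$0\to\kappa^{-1}\otimes P\to E_2(P)\to\kappa^{-2}\otimes P\to0$$
splits. By the residue pairing, this is the dual of the first jet sequence of $\kappa\otimes P^*$. The splittings of that sequence are the connections [1]. ∎

**Lemma 6.** *Let $\gamma\ge1$ and $g\ge2$. Suppose that $\mu$ has a lifting in degree $g$ and induces a split injection $V_2\to\mathcal Hom(V_1,P)$. Then $V_2$ is acyclic.*

*Proof.* Pull back to $X^g$, so that $D=x_1+\dots+x_g$. For $j=1,2$, restrict $\Phi$ to $u\in V_1(x_1)/V_1$ and $v\in V_2(x_j)/V_2$, and let $\Phi_j$ be the principal part of the result at $x_1$. It is defined wherever $x_1$ differs from the other points. The values of $\Phi_1$ lie in $P(2x_1)/P$, and those of $\Phi_2$ lie in $P(x_1)/P$.

Near a given divisor, trivialize the bundles and choose a coordinate $z$ separating its points. Put $f=\prod(z-z_i)$, and represent principal parts along $D$ by fractions with denominator $f$ and polynomial numerator of degree less than $g$. Then
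$$\Phi(u,v)=\mu(u,v)+\Psi(u,v)/f,$$
where $\Psi$ is bilinear with regular coefficients. The principal part of the last term at $x_1$ is
$$\frac{\Psi(u,v)(z_1)}{\prod_{i\ne1}(z_1-z_i)}\cdot\frac1{z-z_1}.\tag{2}$$

Take $u=e/(z-z_1)$ and $v_j=e'/(z-z_j)$, with constant vectors $e,e'$. We see that $\Phi_1$ and $\Phi_2$ have at most simple poles along the diagonals $x_i=x_1$. On a curve of positive genus, a function with at most one simple pole is constant. Hence $\Phi_1$ depends only on $x_1$, and $\Phi_2$ only on $(x_1,x_2)$.

It follows that (2) has no pole along $z_1=z_2$ when $v=v_1$. Since $v_1-v_2$ is divisible by $z_1-z_2$ in $E(V_2)$, the same holds when $v=v_2$. The polar part of $\Phi_2$ along the diagonal is therefore $\mu(e,e')/(z_1-z_2)$.

Composing with a retraction $\mathcal Hom(V_1,P)\to V_2$, we obtain
$$K\in H^0\bigl(X\times X,\ (V_2\boxtimes(\kappa\otimes V_2^*))(\Delta)\bigr)$$
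whose residue on the diagonal $\Delta$ is the identity.

Let $s\in H^0(V_2)$ and fix $x$. The differential $K(x,y)s(y)$ has its only pole at $y=x$, with residue $\pm s(x)$. The residue theorem gives $s=0$. Exchanging the variables gives $H^0(\kappa\otimes V_2^*)=0$, that is, $H^1(V_2)=0$. ∎

**Lemma 7.** *Let $X=\mathbb P^1$ and $g\ge2$. The product $\mathcal O(-a)\otimes\mathcal O(-b)\to P=\mathcal O(-a-b)$ has a lifting in degree $g$ if $a+b=g+1$. If it has a lifting and $a+b\ne g+1$, then $a,b\ge1$ and $a+b\le g$.*

*Proof.* If $a+b=g+1$, then $P(D)$ is acyclic. Each section of $P(2D)/P(D)$ then comes from a unique global section of $P(2D)$, and this gives a lifting.

Now suppose that a lifting exists. The liftings form a finite-dimensional affine space on which $SL_2$ acts, so there is an equivariant lifting $\Phi$.

Put $H_d=H^0(\mathbb P^1,\mathcal O(d))$. Let $U_d$ be the bundle on $S^gX=\mathbb P^g$ with fibres $H^0(\mathcal O(d)|_D)$. Then $E(\mathcal O(-a))=U_{g-a}(1)$, and its dual is $U_{a-2}$ by the residue pairing. There is an exact triangle
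$$R\Gamma(\mathcal O(d-g))\otimes\mathcal O_{\mathbb P^g}(-1)\to R\Gamma(\mathcal O(d))\otimes\mathcal O_{\mathbb P^g}\to U_d.$$
Since $\mathcal O_{\mathbb P^g}(-1)$ and $\mathcal O_{\mathbb P^g}(-2)$ are acyclic, it gives
$$H^0(U_d(-1))=0,\qquad H^0(U_d\otimes U_e)=H_d\otimes H_e.\tag{3}$$
Let $f\in H_g$ denote an equation of $D$. By symmetry there are three cases to exclude.

*a) $a+b\ge g+2$.* The forms $w\in H_{a+b-2}$ pair with $E_2(P)$ by residues. By (3), the transpose of $\Phi$ gives an equivariant map $H_{a+b-2}\to H_{a-2}\otimes H_{b-2}$. Comparing highest weights shows that it is zero.

Take $w=fw'$, with $w'$ nowhere zero on $D$. The pairing of $w$ with $\Phi(u,v)$ is then $\sum\operatorname{Res}(uvw)$, which is not identically zero. This is a contradiction.

*b) $a,b\le0$.* For $u\in H_{g-a}$ and $v\in H_{g-b}$, the difference $\Phi(u/f,v/f)-uv/f^2$ is a section of $E(P)(-2)=U_{g-a-b}(-1)$. It vanishes by (3).

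Fix $f$ and take $u=fu_0$, with $u_0v$ nowhere zero on $D$. Then $u/f$ has zero principal part, while $uv/f^2$ does not. This is a contradiction.

*c) $a\le0$, $b\ge1$ and $c=g+1-a-b\ge1$.* For $u\in H_{g-a}$, let $\hat u(z,y)$ be its polarization of bidegree $(c,b-1)$. It satisfies
$$\hat u(y,y)=u(y),\qquad \partial_z\hat u(y,y)=\frac{c}{g-a}\,u'(y).$$
For $v\in E(\mathcal O(-b))$, put
$$\Phi_0(u,v)(z)=\frac1{f(z)}\sum_{y\in D}\operatorname{Res}_y\frac{\hat u(z,y)\,v(y)\,dy}{z-y}.$$
This is an equivariantly defined section of $P(2D)$, congruent to $uv/f$ modulo $P(D)$. So $\Phi(u/f,v)-\Phi_0(u,v)$ defines an equivariant map
$$H_{g-a}\to H^0(U_{b-2}\otimes U_{c-1})=H_{b-2}\otimes H_{c-1}.$$
It is zero, since the weights on the right are at most $g-a-2$.

Take $f$ with a simple zero $y$. Let $u$ be a multiple of $f$ with a simple zero at $y$, and let $v$ be the principal part $1/(z-y)$. Then $\Phi(u/f,v)=0$, whereas $\Phi_0(u,v)=\hat u(z,y)/(f(z)(z-y))$ has a pole at $y$. This is again a contradiction. ∎

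### 3. The splitting theorem

For $n=1$, Lemma 3 shows that $\mathcal D^g$ is always split. The other odd dimensions behave as follows.

**Theorem 3.** *Let $\mathcal X=(X,\bigwedge N)$ be a split supercurve of dimension $(1,n)$, with $n\ge2$.*

1. *For $g=1$, the superscheme $\mathcal D^g$ is projected if and only if $\kappa^{-1}\otimes\bigwedge^jN$ admits a connection for every even $j$ with $2\le j\le n$.*
2. *For $g\ge2$ and $\gamma\ge1$, it is projected if and only if $\bigwedge^jN$ is acyclic for every odd $j<n$.*
3. *For $g\ge2$ and $\gamma=0$, write $N=\bigoplus\mathcal O(-a_i)$ and $a_I=\sum_{i\in I}a_i$. Then $\mathcal D^g$ is projected if and only if one of the following holds:*
   - *all $a_i\ge1$, and $a_I\le g+1$ for every $I$ of even cardinality;*
   - *$n=2$ and $a_1+a_2=g+1$.*

*In cases 1 and 2, and in case 3 for even $n$, the superscheme $\mathcal D^g$ is split whenever it is projected.*

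*Proof.* The map $N\otimes\bigwedge^{j-1}N\to\bigwedge^jN$ is a split surjection. For $j<n$, the map $\bigwedge^jN\to\mathcal Hom(N,\bigwedge^{j+1}N)$ is a split injection. Both facts follow from the complete reducibility of the representations of $GL_n$.

*Case 1.* Necessity follows from Lemmas 4 and 5. Conversely, assume the condition. The same lemmas split (1) for $j=2$, and it splits trivially for $j=1$. This settles $n=2$.

A bundle with a connection has degree zero. If $n\ge4$, the slope $\lambda$ of $N$ therefore satisfies $2\lambda=4\lambda=2\gamma-2$, so $\gamma=1$. Three possibilities remain.

*a) $\gamma=1$ and $n\ge3$.* The Atiyah class of $N$ maps to that of $\bigwedge^2N$ under the split injection $\mathcal End\,N\to\mathcal End\bigwedge^2N$. Hence $N$ has a connection.

A non-zero vector field on $X$ gives a formal coordinate $t$ centred at each point. Parallel transport then identifies the completion of $\mathcal O_{\mathcal X\times X}$ along the diagonal with $(\bigwedge N)[[t]]$. A superdivisor of degree one has a unique equation $t+\varphi_1+\dots+\varphi_n$, with $\varphi_j$ of exterior degree $j$ and independent of $t$. The $\varphi_j$ split all the sequences (1).

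*b) $\gamma=0$ and $n=3$.* The bundle $\kappa^{-1}\otimes\bigwedge^2N$ is trivial, so $N=\mathcal O(-1)^3$. Lemma 3 applies.

*c) $\gamma\ge2$ and $n=3$.* Using the splitting for $j=2$, write $\mathcal R_3'=\bigwedge^3G_1\oplus(G_1\otimes G_2)$. We have
$$\operatorname{Ext}^1(G_3,\textstyle\bigwedge^3G_1)=H^1(X,\kappa^2)=0.$$
So the projection $\mathcal R'_3\to\bigwedge^3G_1$ extends to $\mathcal R_3$. Its kernel $G'$ is an extension of $G_3$ by $G_1\otimes G_2$. The $\operatorname{Sym}G_2$-submodule of $\mathcal R$ generated by $G_1$ and $G'$ is locally free, and $\mathcal R$ is its exterior algebra.

*Case 2.* Necessity follows from Lemmas 4 and 6, with $V_1=N$ and $V_2=\bigwedge^jN$. The converse is Lemma 3, because $F/F'$ is the sum of the $\bigwedge^jN$ with $j$ odd and $j<n$.

*Case 3.* Suppose that $\mathcal D^g$ is projected. Passing to direct summands in Lemma 4, we find that $\mathcal O(-a_I)\otimes\mathcal O(-a_J)\to\mathcal O(-a_{I\cup J})$ has a lifting for all disjoint $I,J$ of odd cardinality. Lemma 7 gives $a_I\le g+1$ for every even $I$.

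If some $a_i\le0$, Lemma 7 also gives $a_j=g+1-a_i\ge g+1$ for all $j\ne i$. For $n\ge3$, two such indices violate the preceding bound. So in that event $n=2$ and $a_1+a_2=g+1$.

Conversely, the second alternative is settled by Lemmas 7, 4 and 2. Assume the first, and put $m=2\lfloor n/2\rfloor$. Every non-empty $I$ with $|I|\le m$ lies in a set of even cardinality, so $1\le a_I\le g+1$. For $1\le a\le g+1$ there is an exact sequence
$$0\to H^0(\mathcal O(g-a))\otimes\mathcal O_{\mathbb P^g}(1)\to E(\mathcal O(-a))\to H^1(\mathcal O(-a))\otimes\mathcal O_{\mathbb P^g}\to0.$$

Since $g\ge2$, every extension between sums of line bundles on $\mathbb P^g$ splits. Thus $G_j$ is a sum of line bundles for $j\le m$. By induction on $j\le m$, so is $\mathcal R'_j$, and (1) splits. Lemma 2 concludes the proof. ∎

**Corollary 1.** *If $\mathcal X$ is split, $\gamma\ge2$ and $n\ge4$, then $\mathcal D^g$ is not projected for any $g$.*

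*Proof.* For $g=1$ this was seen in Case 1. For $g\ge2$, both $N$ and $\bigwedge^3N$ would have slope $\gamma-1$, which is impossible. ∎

### 4. The case of non-split supercurves of dimension (1,2)

Theorem 3 fails if the hypothesis that $\mathcal X$ is split is dropped.

**Proposition 1.** *Let $n=2$. Then $\mathcal X^c$ is non-split if and only if $\mathcal X$ is split and $\deg N\ne2\gamma-2$.*

*Proof.* For split $\mathcal X$ this is Theorem 3. Assume that $\mathcal X$ is not split; as $n=2$, it is not projected either.

Reduction of equations modulo $\mathcal J^2$ makes $\mathcal X^c$ a torsor over $\mathcal Y=(X,\bigwedge G)$, where $G=\kappa\otimes N^*$. Its group is the pull-back of $V=\kappa^{-1}\otimes\bigwedge^2N$. Since $V\otimes\bigwedge^2G=\kappa$, its class is a pair $(\xi,o)\in H^1(V)\oplus H^1(\kappa)$.

If $\xi$ were zero, some superdivisor in $\mathcal X\times X$ would reduce to the diagonal. It would project isomorphically onto $\mathcal X$, and so define a retraction $\mathcal X\to X$. Hence $\xi\ne0$.

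By Serre duality there is $\phi\in H^0(\bigwedge^2G)$ with $\phi\xi=o$. The automorphism $1-\phi$ of the group changes the class to $(\xi,0)$ without changing the total space. So $\mathcal X^c$ is the fibre product over $X$ of its bosonic reduction with $\mathcal Y$, and it is split. ∎

## 4. Hilbert superschemes of points

### 1. The smoothness theorem

Here $\mathcal X$ is any supercurve of dimension $(1,n)$ over an algebraically closed field $k$ of characteristic different from two. Over $\mathbb C$, the case $n=1$ of the next theorem is due to Jang [9], as is the family (4) below.

**Theorem 4.** *The superscheme $\mathcal H^{p|q}$ is non-empty if and only if $q\le np$. In that range, it is smooth if and only if one of the following holds:*
$$n=1;\qquad q\le1;\qquad (p,q)=(1,2);\qquad n=2\ \text{ and }\ q\ge2p-1.$$

*Proof.* For each local ring $R$ of a finite subscheme, the odd part $R_1$ is generated by $n$ elements over the even part $R_0$. Hence $q\le np$. Conversely, $p$ distinct points carrying algebras $k\oplus V$, with $V$ odd of dimension at most $n$ and $V^2=0$, realize every such $q$.

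Since $\mathcal X$ is smooth, an embedding of a finite superscheme in $\mathcal X$ extends along any infinitesimal deformation of it. So $\mathcal H^{p|q}$ is smooth at $\mathcal Z$ if and only if each local ring of $\mathcal Z$ has unobstructed deformations as a superalgebra. This condition does not depend on the ambient supercurve.

*a) Three unobstructed algebras.* Present $R$ as the quotient of a polynomial superalgebra by an ideal $I$. The tangent space of the corresponding Hilbert superscheme is $\operatorname{Hom}(I,R)$. It suffices to find a flat family over an affine superspace whose differential is an isomorphism onto this space. The completed local ring then surjects onto a power series ring of the same embedding dimension, and so equals it.

Dimensions below are total dimensions. The letters $f,h$ denote monic polynomials in $z$ with even coefficients, and $\alpha,b,\alpha_i,b_i$ denote polynomials in $z$ with odd coefficients. Differentials are taken at the point where all parameters vanish.

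(i) $R=k[z,\theta]/(z^p,z^q\theta)$, with $q\le p$. Let $F,G$ be the images of the two generators under an element of $\operatorname{Hom}(I,R)$. Then $\theta G=0$, and $\theta F$ is determined by $G$. The annihilator of $\theta$ has dimension $p$, so $\dim\operatorname{Hom}(I,R)\le2p$. Consider the ideals
$$(fh+b\eta,\ f\eta),\qquad\eta=\theta-\alpha,\tag{4}$$
with $\deg f=q$, $\deg h=p-q$, $\deg b<q$ and $\deg\alpha<p-q$.

Since $\eta(fh+b\eta)=h\cdot f\eta$, the two generators span the ideal over the polynomials in $z$. Their matrix in the basis $1,\eta$ is triangular with monic diagonal, so the family is flat. It has $2p$ parameters, and its differential
$$F=z^{p-q}\delta f+z^q\delta h+b\theta,\qquad G=\theta\,\delta f-z^q\alpha$$
is injective.

(ii) $R=k[z,\theta_1,\theta_2]/(z^p,\theta_1\theta_2)$. The image of $\theta_1\theta_2$ is killed by $\theta_2$, so it lies in $R_1$. Hence $\dim\operatorname{Hom}(I,R)\le3p+2p$. Put $\eta_i=\theta_i-\alpha_i$ and take the ideals
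$$(f+b_1\eta_1+b_2\eta_2,\ \eta_1\eta_2),$$
with $\deg f=p$ and all the odd polynomials of degree less than $p$. The family is flat because its first generator is monic in $z$. It has $5p$ parameters, and its differential $(\delta f+b_1\theta_1+b_2\theta_2,\ -\alpha_1\theta_2-\theta_1\alpha_2)$ is injective.

(iii) $R=k[z,\theta_1,\theta_2]/(z^p,z^{p-1}\theta_1,\theta_1\theta_2)$, with $p\ge2$. Let $F,G,H$ be the images of the three generators.

- As before $H\in R_1$, which has dimension $2p-1$.
- The element $H$ determines $\theta_2G$, and hence the component of $G$ in $R_0$.
- Since $zG\in\theta_1R$, the coefficient of $\theta_2$ in $G$ is killed by $z$. This leaves at most $p$ further dimensions for $G$.
- The element $G$ determines $\theta_1F$, and the annihilator of $\theta_1$ has dimension $2p$.

Thus $\dim\operatorname{Hom}(I,R)\le5p-1$.

Take even parameters $c,\lambda$, and put $\eta_1=\theta_1-\alpha_1-\lambda\theta_2$ and $\eta_2=\theta_2-\alpha_2$. Consider the ideals
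$$\bigl((z-c)h+b_1\eta_1+b_2\eta_2,\ \ h\eta_1,\ \ \eta_1\eta_2\bigr).$$
Here $\deg h=p-1$, the polynomials $\alpha_1,b_2$ have degree less than $p$, and $\alpha_2,b_1$ have degree less than $p-1$. There are $5p-1$ parameters.

The quotient by the first and third generators is free, as in (ii). In it, $h\eta_1$ is part of a basis and is killed by $z-c$, $\eta_1$ and $\eta_2$. So the family is flat.

Its differential is injective. Indeed, $H=0$ forces $\alpha_1=\alpha_2=0$. Then $G=0$ forces $\delta h=\lambda=0$, and then $F=0$ forces $c=b_1=b_2=0$.

*b) An obstructed algebra.* Let $R=k\oplus V$, with $V^2=0$ and $\dim V\ge3$. Take three distinct elements $u,v,w$ of a homogeneous basis of $V$. With parameters $s,t$ of suitable parities, put
$$uv=su,\qquad uw=tv.$$
Extend by supercommutativity, and let the other products of basis elements of $V$ be zero. This is an associative deformation over $k[s,t]/(s,t)^2$.

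In a lift to $k[s,t]/(s^2,t^2)$, the structure constants could change only by multiples of $st$. We would then have
$$(uv)w-u(vw)\in st\,(v+ku+kw),$$
which is non-zero. So no lift exists.

*c) The smooth cases.* If $q\le1$, then $R_1^2=0$ for each local ring $R$, so $R$ is generated by $z$ and one odd element. Thus for $q\le 1$, as for $n=1$, all the local rings are of type (i). For $(p,q)=(1,2)$ the algebra is of type (ii).

Let $n=2$ and $q\ge2p-1$. A local ring $R$ of dimension $(p',q')$ then has $q'\in\{2p'-1,2p'\}$. Its odd part is generated by two elements over $R_0/(\theta_1\theta_2)$, which forces $\theta_1\theta_2=0$ in $R$. So $R_0=k[z]/(z^{p'})$, and $R_1$ is the quotient of $R_0^2$ by a submodule of length at most one. After a linear change of the $\theta_i$, the algebra is of type (i), (ii) or (iii).

*d) The singular cases.* Let $n\ge2$ and $2\le q\le2p-2$. Take one point with algebra $k[z,\theta_1,\theta_2]/(z,\theta_1,\theta_2)^2$, of length $(2,2)$. Add $p-2$ points of lengths $(1,q_i)$, with $q_i\le2$ and $\sum q_i=q-2$.

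Let $n\ge3$ and $3\le q\le np$. Take $p$ points of lengths $(1,q_i)$, with $\sum q_i=q$ and $q_1=\min(n,q)$.

By b), both constructions give singular points. Together they cover every case outside the list. ∎

### 2. The splitting theorem in dimension (1,1)

We return to the hypotheses of Part 3, with $\mathcal O_{\mathcal X}=\mathcal O_X\oplus L$. The case $q=p$ of the next theorem is that of [5]. The case $(p,q)=(2,1)$, $\gamma=0$ is that of [9].

**Theorem 5.** *Let $0\le q\le p$ and $a=p-q$. Then $\mathcal H^{p|q}$ is projected if and only if it is split, and this happens exactly in the following cases:*
$$q=0;\qquad q=p;\qquad a=1\ \text{ and }\ L\simeq\mathcal O_X;\qquad \gamma=0\ \text{ and }\ \deg L=1-a.$$

*Proof.* Over an ordinary base, the ideals in question are $\mathcal O(-A-B)\oplus L(-B)$, where $A$ and $B$ are positive divisors of degrees $a$ and $q$. The bosonic reduction is therefore $S^aX\times S^qX$.

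Let $h,f$ be local equations of $A,B$, and let $\theta$ generate $L$. Take a section $\alpha$ of $L^{-1}$ near $A+B$, and a section $\beta=b\theta/(fh)$ of $L(A+B)/L(A)$, both with odd coefficients. Formula (4), with $\eta=\theta-\alpha(\theta)$, defines a flat family of ideals $I(\alpha,\beta)$. It is independent of the local choices, since it is the transform of $(fh(1+\beta),f\theta)$ by the automorphism $\theta\mapsto\eta$.

By the computation in (i), these families identify the odd tangent space at $(A,B)$ with
$$H^0(L^{-1}|_A)\oplus H^0(L(A+B)/L(A)).$$

*a) Sufficiency.* If $q=0$, the ideal $(h,\eta)$ depends only on $\alpha|_A$. In the other three cases there is a subspace of $H^0(L^{-1})$ that restricts isomorphically onto $H^0(L^{-1}|_A)$ for every $A$, and we take $\alpha$ in it.

In every case $I(\alpha,\beta)$ defines a morphism to $\mathcal H^{p|q}$ from the split superscheme with the same reduction and the same odd tangent bundle. It is the identity on both, so it is an isomorphism.

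*b) The obstruction.* Let $a,q\ge1$, and suppose that a retraction exists. If $\eta'=\eta-hc$ with $c$ odd, then
$$fh+b\eta'=(f+cb)h+b\eta,\qquad f\eta'+c\,(fh+b\eta')=(f+cb)\eta.$$
So adding $hc$ to $\alpha(\theta)$ has the same effect as replacing $f$ by $f+cb$.

Now let $\alpha,\beta$ have ordinary coefficients, and apply the retraction to $I(\varepsilon_1\alpha,\varepsilon_2\beta)$. The coefficient of $\varepsilon_1\varepsilon_2$ in the component on $S^qX$ is a tangent vector $\Phi(\alpha,\beta)\in H^0(\mathcal O(B)/\mathcal O)$. With a suitable choice of sign, the identities above give
$$\Phi(\alpha+\alpha',\beta)=\Phi(\alpha,\beta)+\alpha'\beta\qquad\text{for }\alpha'\in L^{-1}(-A).\tag{5}$$
In particular $\Phi$ depends only on $\alpha|_{A+B}$ and $\beta$. As in Lemma 4, it is regular in $(A,B)$ and bilinear.

*c) Positive genus.* Write $B=y+y_2+\dots+y_q$. Restrict $\beta$ to the line $L(A+y)/L(A)$, and take the principal part of $\Phi(\alpha,\beta)$ at $y$. By (5), it depends on $\alpha$ only through $\alpha|_{A+y}$. As a function of $y_i$ it has at most a simple pole, at $y$, so it is independent of $y_i$.

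By (5) we thus obtain, over $S^aX\times X$, a retraction of the first map in
$$0\to L^{-1}(-A)|_y\to H^0(L^{-1}|_{A+y})\to H^0(L^{-1}|_A)\to0.$$
Let $s_y$ be the corresponding section of the second map. For $\alpha\in H^0(L^{-1}|_A)$, the assignment $y\mapsto s_y(\alpha)(y)$ is a global section of $L^{-1}$. It extends $\alpha$ when $A$ is reduced, and hence for all $A$.

Restriction to $A$ followed by this extension is an idempotent of rank $a$ on $H^0(L^{-1})$. It is independent of $A$, because $S^aX$ is proper and connected. A non-zero section in its image cannot vanish on any divisor of degree $a$. Hence $\deg L^{-1}\le a-1$, while $h^0(L^{-1})\ge a$. For $\gamma\ge1$ this forces $a=1$ and $L\simeq\mathcal O_X$.

*d) Genus zero.* Put $L^{-1}=\mathcal O(d)$, and suppose first that $d\ge a$. Fix $B$ and a global section $\alpha$. As $A$ varies in $\mathbb P^a$, the map $\Phi(\alpha,\cdot)$ is a homomorphism $\mathcal O_{\mathbb P^a}(1)^q\to\mathcal O_{\mathbb P^a}^q$, so it is zero. Taking $\alpha$ that vanishes on some $A$ and nowhere on $B$ contradicts (5).

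Suppose next that $d\le a-2$. Fix $A$ and an element $\alpha_0\in H^0(L^{-1}|_A)$ that does not extend to $X$. The bundle
$$W=\{(\beta,w)\in L(A)\oplus\mathcal O(A):\ w\equiv\alpha_0\beta\bmod\mathcal O\}$$
is an extension of $L(A)$ by $\mathcal O$. It does not split, since a splitting would extend $\alpha_0$.

Let $\alpha$ be a local extension of $\alpha_0$. By (5), the formula $\beta\mapsto(\beta,\alpha\beta-\Phi(\alpha,\beta))$ is independent of the choice of $\alpha$. It defines a right inverse to $E(W)\to E(L(A))$ on $S^qX=\mathbb P^q$.

For $V=W$ and for $V=L(A)$ we have $H^1(V)=0$, and hence a resolution
$$0\to H^0(V)\otimes\mathcal O_{\mathbb P^q}\to H^0(V(q))\otimes\mathcal O_{\mathbb P^q}(1)\to E(V)\to0.$$
Since $\mathcal O_{\mathbb P^q}(-1)$ is acyclic, the right inverse lifts uniquely to these resolutions. This gives linear right inverses $\phi$ on $H^0(L(A))$ and $\phi'$ on $H^0(L(A)(q))$, with $\phi'(ts)=t\phi(s)$ for every form $t$ of degree $q$.

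Two consecutive monomials $s,s'\in H^0(L(A))$ satisfy $ts=t's'$ for suitable non-zero forms $t,t'$ of degree $q$. So $\phi(s)/s$ is one and the same rational homomorphism $L(A)\to W$ for all monomials $s$. It is regular, because the monomials generate $L(A)$. It therefore splits $W$, which is a contradiction.

Hence $d=a-1$. ∎

### 3. The case of SUSY-curves

For a SUSY-curve one has $L^2\simeq\kappa$, and Theorem 5 takes the following form.

**Corollary 2.** *Let $\mathcal X$ be a SUSY-curve and let $0<q<p$. Then $\mathcal H^{p|q}$ is projected in exactly two situations: $\gamma=0$ and $p-q=2$; or $\gamma=1$, the spin structure is odd, and $p-q=1$. For $\gamma\ge2$ it is never projected.* ∎
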